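\documentclass[11pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\Vert#1\Vert}
\newcommand{\bignorm}[1]{\bigl\Vert#1\bigr\Vert}
\newcommand{\Bignorm}[1]{\Bigl\Vert#1\Bigr\Vert}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Cdb}{\mathbb C}
\newcommand{\Rdb}{\mathbb R}
\newcommand{\Fdb}{\mathbb F}
\newcommand{\ot}{\overline{\otimes}}
\newcommand{\tr}{{\rm tr}}

\begin{document}
\title{$S^1$-bounded maps on noncommutative $L^p$-spaces and injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M,\N$ be semifinite von Neumann algebras. Le Merdy and Zadeh asked whether every $S^1$-bounded map $T\colon L^p(\M)\to L^p(\N)$ is completely bounded, and whether it is decomposable, as it is in the hyperfinite case by Pisier's theory of regular operators. We answer both questions. If $1\leq p\leq 2$, then $\norm{T}_{cb}\leq\norm{T}_{S^1}$, with no assumption on the algebras. The exponent $2$ is critical: on a free group factor there is a single map which is $S^1$-bounded for every $p$ and completely bounded for no $p>2$. If $1<p<\infty$ and $\N$ is infinite dimensional, then all $S^1$-bounded maps from $L^p(\M)$ into $L^p(\N)$ are decomposable if and only if $\M$ is injective, and in this case $\norm{T}_{dec}=\norm{T}_{S^1}$. We also show that $\M$ is injective if and only if, for every $p$, all $S^1$-bounded maps on $L^p(\M)$ are completely bounded.
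\end{abstract}

\maketitle

\section{Introduction}

Let $\M,\N$ be semifinite von Neumann algebras, let $1\leq p<\infty$ and let $T\colon L^p(\M)\to L^p(\N)$ be a bounded map. If the algebras are commutative, $T$ has a bounded $\ell^1$-valued extension exactly when it is a linear combination of positive maps. Such maps are called regular. Pisier \cite{P1,P2} found the noncommutative form of this theory for hyperfinite algebras. He showed that completely regular maps are completely bounded, that their adjoints are completely regular, and that they are decomposable, which means that they are linear combinations of completely positive maps. Arhancet and Kriegler \cite{AK} later proved that the regular norm is equal to the decomposable norm of Haagerup \cite{H2} and Junge--Ruan \cite{JR}.

In this theory hyperfiniteness is used already to define the vector valued spaces. Extending Junge's spaces $L^p(\M;\ell^1)$ \cite{J}, Le Merdy and Zadeh \cite{LMZ} defined a space $L^p(\M;S^1)$ for every semifinite $\M$, and called $T$ $S^1$-bounded if $T\otimes I_{S^1}$ is bounded on these spaces. They used this notion to characterize the isometries with a direct Yeadon type factorization. They also showed that decomposable maps are $S^1$-bounded, and that $S^1$-boundedness is complete regularity when the algebras are hyperfinite. For general algebras they left three questions open, at the end of Sections 3 and 4 of \cite{LMZ}.
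\begin{itemize}
\item[(Q1)] Is every $S^1$-bounded map completely bounded?
\item[(Q2)] Is every $S^1$-bounded map decomposable?
\item[(Q3)] Does every completely positive map satisfy $\norm{T}_{cb}=\norm{T}$?
\end{itemize}
Together they ask how much of the theory of regular operators is independent of hyperfiniteness.

Question (Q3) was recently answered positively by Coine, Laforge and Ricard \cite{CLR}, by means of a noncommutative Schur test. Question (Q1) is trivial for $p=1$ and $p=2$. For $p=1$, (Q2) is dual to Haagerup's theorem \cite{H2} that completely bounded maps into a non injective von Neumann algebra need not be decomposable. Matrix norms of a dual type were studied by Neuhardt \cite{Ne}, who obtained decomposability for maps $L^p\to L^q$ with certain pairs of exponents. To our knowledge (Q1) and (Q2) were open in all the other cases.

This paper answers (Q1) and (Q2) for every $p$. The answer to (Q1) changes at $p=2$. For $1\leq p\leq 2$ we prove that
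$$
\norm{T}_{cb}\leq\norm{T}_{S^1}
$$
for arbitrary $\M$ and $\N$ (see Theorem \ref{Auto}). This contains the positive answer to (Q3), but it involves no positivity, and it applies to maps which are not in the span of the positive maps. For $p>2$ the answer is negative. We give an explicit map on the free group factor which is $S^1$-bounded on every $L^p$ and is completely bounded only for $p\leq 2$ (see Theorem \ref{Free}).

The answer to (Q2) depends neither on $p\in(1,\infty)$ nor on the range, as long as the latter is infinite dimensional. If $\M$ is injective, then $\norm{T}_{dec}=\norm{T}_{S^1}$ for every $\N$ (see Theorem \ref{Dec}). If $\M$ is not injective, there are $S^1$-bounded maps which are not linear combinations of positive maps, and whose adjoints are not $S^1$-bounded (see Theorem \ref{Char}). This is an $L^p$-version of Haagerup's theorem. Requiring both $T$ and $T^*$ to be $S^1$-bounded does not restore decomposability (see Proposition \ref{Leinert}).

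Finally we show that automatic complete boundedness also characterizes injectivity. For any non injective $\M$ it fails on $L^p(\M)$ for all large $p$, and it fails for all $p>16$ if $\M$ is properly infinite (see Theorem \ref{Large}). Thus each of the three properties of completely regular maps recalled above forces injectivity. We do not know if the failure of complete boundedness starts at $p=2$ for every non injective algebra. We prove this only in the presence of a free group factor.

The proof of Theorem \ref{Auto} is an interpolation argument in two complex variables. We attach to $T$ a holomorphic function on the tube over a square. Three vertices of the square are controlled by $\norm{T}_{S^1}$, and the point which computes $\norm{T}_{cb}$ lies in their convex hull exactly when $p\leq 2$. Interpolation with densities goes back in this context to \cite{P1,P2}, see also \cite{CLR,JP}. The counterexamples all come from one estimate (Proposition \ref{Source}). We combine it with the free group inequalities of \cite{H1,HP} and with the criterion for injectivity due to Connes \cite{Co} and Haagerup \cite{H2}.

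\section{Noncommutative $L^p$-spaces and $S^1$-valued norms}

In this section we fix notation and record what we need from \cite{LMZ}. Statements of that paper are numbered as in its arXiv version.

All von Neumann algebras are semifinite and carry a normal semifinite faithful trace, written $\tau_{\M}$ or simply $\tau$. We equip $M_n\ot\M$ with $\tau_n=\tr_n\otimes\tau$, where $\tr_n$ is the usual trace, and we write $E_{ij}$ for the matrix units of $M_n$. The conjugate exponent of $p$ is $p'$. For $T\colon L^p(\M)\to L^p(\N)$ we set
$$
\norm{T}_{cb}=\sup_n\bignorm{I_{S^p_n}\otimes T\colon L^p(M_n\ot\M)\longrightarrow L^p(M_n\ot\N)}.
$$
We let $T^*$ be the adjoint of $T$ for the pairing $\tau(xy)$, and we put $T^\dagger(y)=T^*(y^*)^*$. Then $I\otimes T^\dagger$ is the adjoint of $I\otimes T$ for the sesquilinear pairing $\tau_n(y^*x)$.

Let $x=[x_{ij}]$ be a finite, possibly rectangular, matrix with entries in $L^p(\M)$. By \cite[Lemma 3.4]{LMZ}, its norm in $L^p(\M;S^1)$ is
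\begin{equation}\label{Norm}
\norm{x}_{L^p(\M;S^1)}=\inf\Bigl\{\Bignorm{\sum_{i,k}a_{ik}a_{ik}^*}_p^{\frac12}\,\Bignorm{\sum_{k,j}b_{kj}^*b_{kj}}_p^{\frac12}\Bigr\},
\end{equation}
where the infimum runs over all finite factorizations $x_{ij}=\sum_k a_{ik}b_{kj}$ with $a_{ik},b_{kj}\in L^{2p}(\M)$. We let $\norm{T}_{S^1}$ be the least constant $K$ such that
$$
\norm{[T(x_{ij})]}_{L^p(\N;S^1)}\leq K\norm{[x_{ij}]}_{L^p(\M;S^1)}
$$
for all finite matrices, and $T$ is $S^1$-bounded if $\norm{T}_{S^1}<\infty$. This norm dominates the operator norm and is a supremum of seminorms which are continuous for the operator norm. Hence the $S^1$-bounded maps form a Banach space. Since (\ref{Norm}) is invariant under $[x_{ij}]\mapsto[x_{ji}^*]$, we have $\norm{T^\dagger}_{S^1}=\norm{T^*}_{S^1}$.

The map $T$ is decomposable if there are bounded maps $S_1,S_2\colon L^p(\M)\to L^p(\N)$ such that
$$
\Gamma_{S_1,S_2}\colon\begin{pmatrix} r&x\\ y&s\end{pmatrix}\longmapsto\begin{pmatrix} S_1(r)&T(x)\\ T(y^*)^*&S_2(s)\end{pmatrix}
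$$
is completely positive. The infimum of $\max\{\norm{S_1},\norm{S_2}\}$ over such pairs is $\norm{T}_{dec}$. Decomposable maps are exactly the linear combinations of completely positive maps, so their adjoints are decomposable.

We will use the following results, see \cite[Remarks 3.5, 3.10, 3.14 and Theorem 3.13]{LMZ}.
\begin{itemize}
\item[(a)] If $x\in L^p(M_n\ot\M)$ is positive, then $\norm{x}_{L^p(\M;S^1)}=\norm{\sum_i x_{ii}}_p$.
\item[(b)] The norm (\ref{Norm}) for $p=1$ is the norm of $L^1(M_n\ot\M)$. Thus $\norm{T}_{S^1}=\norm{T}_{cb}$ when $p=1$.
\item[(c)] We have $\norm{T}_{S^1}\leq\norm{T}_{dec}$, and $\norm{T}_{S^1}=\norm{T}$ if $T$ is completely positive.
\end{itemize}
By (c), compressions $x\mapsto fxf$, trace preserving inclusions and trace preserving conditional expectations are $S^1$-contractive. They are also completely contractive. So a map on $L^p(f\M f)$ extends to a map on $L^p(\M)$ with the same $S^1$-bounded norm and the same completely bounded norm.

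The following form of H\"older's inequality will be our only duality tool.

\begin{lemma}\label{Pair}
Let $1<p<\infty$. Let $x=[x_{ij}]$ and $w=[w_{ij}]$ be finite rectangular matrices of the same size, with entries in $L^p(\N)$ and in $\N$ respectively. For any $c_1,c_2\in L^{2p'}(\N)$,
$$
\Bigl\vert\sum_{i,j}\tau\bigl((c_1w_{ij}c_2)^*x_{ij}\bigr)\Bigr\vert\leq\norm{c_1}_{2p'}\,\norm{w}_\infty\,\norm{c_2}_{2p'}\,\norm{x}_{L^p(\N;S^1)}.
$$
\end{lemma}

\begin{proof}
Write $x_{ij}=\sum_k a_{ik}b_{kj}$, and set $A=[c_1^*a_{ik}]$ and $B=[b_{kj}c_2^*]$. The sum is the trace of $w^*AB$, so its modulus is at most $\norm{w}_\infty\norm{A}_2\norm{B}_2$. Further
$$
\norm{A}_2^2=\tau\Bigl(c_1c_1^*\sum_{i,k}a_{ik}a_{ik}^*\Bigr)\leq\norm{c_1}_{2p'}^2\Bignorm{\sum_{i,k}a_{ik}a_{ik}^*}_p,
$$
and $B$ satisfies the corresponding estimate.
\end{proof}

\section{Automatic complete boundedness}

This section contains the positive part of the answer to (Q1).

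\begin{theorem}\label{Auto}
Let $\M,\N$ be semifinite von Neumann algebras and let $T\colon L^p(\M)\to L^p(\N)$ be $S^1$-bounded.
\begin{itemize}
\item[(i)] If $1\leq p\leq 2$, then $T$ is completely bounded and $\norm{T}_{cb}\leq\norm{T}_{S^1}$.
\item[(ii)] If $2<p<\infty$ and $T^*$ is also $S^1$-bounded, then $T$ is completely bounded and
$$
\norm{T}_{cb}\leq\norm{T}_{S^1}^{\frac2p}\,\norm{T^*}_{S^1}^{1-\frac2p}.
$$
\end{itemize}
\end{theorem}

\begin{proof}
By (b) we may assume that $p>1$. Fix $n\geq1$, and let $x\in L^p(M_n\ot\M)$ and $y\in L^{p'}(M_n\ot\N)$ have norm one. We have to estimate $\tau_n\bigl(y^*(I\otimes T)(x)\bigr)$.

Invertible elements are dense in any finite von Neumann algebra. So we may assume that $x$ is invertible in $M_n\ot(e\M e)$ and $y$ is invertible in $M_n\ot(f\N f)$, for some projections $e,f$ of finite trace. All the powers below are taken in these corners. Let $x=u\vert x\vert$ and $y=v\vert y\vert$ be the polar decompositions, so that $u$ and $v$ are unitaries of the corners. Let $E([z_{ij}])=\sum_i z_{ii}$ be the partial trace. For any matrix $A=[A_{ij}]$,
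\begin{equation}\label{Partial}
E(AA^*)=\sum_{i,j}A_{ij}A_{ij}^*\qquad\hbox{and}\qquad E(A^*A)=\sum_{i,j}A_{ij}^*A_{ij}.
\end{equation}
We introduce the invertible positive elements
$$
d_1=E(\vert x^*\vert^p),\qquad d_2=E(\vert x\vert^p),\qquad h_1=E(\vert y^*\vert^{p'}),\qquad h_2=E(\vert y\vert^{p'}).
$$
Each of them has trace one. We identify $d_1$ with $I_n\otimes d_1$, and likewise for the others. For $z=(z_1,z_2)\in\Cdb^2$, set
\begin{align*}
X(z)&=d_1^{\frac1{2p}-z_1}\,u\vert x\vert^{p(z_1+z_2)}\,d_2^{\frac1{2p}-z_2},\\
Y(z)&=h_1^{z_1-\frac1{2p}}\,v\vert y\vert^{p'(1-z_1-z_2)}\,h_2^{z_2-\frac1{2p}},\\
F(z)&=\tau_n\bigl(Y(\overline z)^*\,(I\otimes T)(X(z))\bigr).
\end{align*}
At the point $z_1=z_2=\frac1{2p}$ we have $X(z)=x$ and $Y(z)=y$. The function $F$ is entire, and it is bounded whenever ${\rm Re}\,z$ stays in a bounded set. By the three lines theorem,
$$
m(s)=\sup\bigl\{\vert F(z)\vert\,:\,{\rm Re}\,z=s\bigr\}
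$$
is a logarithmically convex function of $s\in\Rdb^2$. We estimate $m$ at the four vertices of $[0,\frac12]^2$. Note that $z$ and $\overline z$ have the same real part, and that $\frac12-\frac1{2p}=\frac1{2p'}$.

\smallskip
\emph{The vertex $(\frac12,\frac12)$.} Write $X(z)=AB$, with
$$
A=d_1^{\frac1{2p}-z_1}u\vert x\vert^{pz_1}\qquad\hbox{and}\qquad B=\vert x\vert^{pz_2}d_2^{\frac1{2p}-z_2}.
$$
Since $u\vert x\vert^pu^*=\vert x^*\vert^p$, we have $E(AA^*)=d_1^{1/p}$ and $E(B^*B)=d_2^{1/p}$. Hence $\norm{X(z)}_{L^p(\M;S^1)}\leq1$, by (\ref{Partial}). On the other hand $Y(z)=c_1wc_2$, where $w=v\vert y\vert^{p'(1-z_1-z_2)}$ is a contraction and $c_k=h_k^{z_k-1/2p}$ has norm one in $L^{2p'}(\N)$. Lemma \ref{Pair} gives $m(\frac12,\frac12)\leq\norm{T}_{S^1}$.

\smallskip
\emph{The vertex $(\frac12,0)$.} The value $F(z)=\sum_{i,j}\tau\bigl(Y(\overline z)_{ij}^*T(X(z)_{ij})\bigr)$ does not depend on how the $n^2$ entries are arranged. Here we arrange them in a single column. We have $X(z)_{ij}=A_{ij}b$, with
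$$
A=d_1^{\frac1{2p}-z_1}u\vert x\vert^{p(z_1+z_2)}\qquad\hbox{and}\qquad b=d_2^{\frac1{2p}-z_2}.
$$
Again $E(AA^*)=d_1^{1/p}$, and $\norm{b}_{2p}=1$. So the $n^2\times1$ matrix with entries $X(z)_{ij}$ has norm at most one in $L^p(\M;S^1)$. Next $Y(z)_{ij}=c_1w_{ij}c_2$, with
$$
c_1=h_1^{z_1-\frac1{2p}},\qquad w=v\vert y\vert^{p'(1-z_1-z_2)}h_2^{-\frac12},\qquad c_2=h_2^{z_2+\frac1{2p'}}.
$$
Both $c_1$ and $c_2$ have norm one in $L^{2p'}(\N)$. Moreover
$$
\sum_{i,j}w_{ij}^*w_{ij}=h_2^{-\frac12}E(\vert y\vert^{p'})h_2^{-\frac12}=f,
$$
so the $n^2\times1$ matrix with entries $w_{ij}$ is a contraction. Lemma \ref{Pair}, applied to these columns, gives $m(\frac12,0)\leq\norm{T}_{S^1}$.

\smallskip
\emph{The vertex $(0,\frac12)$.} We now arrange the entries in a single row. We have $X(z)_{ij}=aB_{ij}$ and $Y(z)_{ij}=c_1w_{ij}c_2$, with
\begin{gather*}
a=d_1^{\frac1{2p}-z_1},\qquad B=u\vert x\vert^{p(z_1+z_2)}d_2^{\frac1{2p}-z_2},\\
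c_1=h_1^{z_1+\frac1{2p'}},\qquad w=h_1^{-\frac12}v\vert y\vert^{p'(1-z_1-z_2)},\qquad c_2=h_2^{z_2-\frac1{2p}}.
\end{gather*}
Here $E(B^*B)=d_2^{1/p}$ and $E(ww^*)=f$. As before we obtain $m(0,\frac12)\leq\norm{T}_{S^1}$.

\smallskip
\emph{The vertex $(0,0)$.} This is the first case with the roles of $x$ and $y$ exchanged. Indeed $X(z)$ is a contraction multiplied on each side by a norm one element of $L^{2p}(\M)$. Further $Y(z)=AB$, with
$$
A=h_1^{z_1-\frac1{2p}}v\vert y\vert^{p'(\frac12-z_1)}\qquad\h\!\hbox{and}\qquad B=\vert y\vert^{p'(\frac12-z_2)}h_2^{z_2-\frac1{2p}},
$$
and we have $E(AA^*)=h_1^{1/p'}$ and $E(B^*B)=h_2^{1/p'}$. Moving $T$ to the other side of the pairing, we obtain $m(0,0)\leq\norm{T^\dagger}_{S^1}=\norm{T^*}_{S^1}$.

\smallskip
To conclude, observe that
\begin{align*}
\bigl(\tfrac1{2p},\tfrac1{2p}\bigr)&=\tfrac1{p'}\bigl(\tfrac12,0\bigr)+\tfrac1{p'}\bigl(0,\tfrac12\bigr)+\bigl(1-\tfrac2{p'}\bigr)\bigl(\tfrac12,\tfrac12\bigr)\\
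&=\tfrac1{p}\bigl(\tfrac12,0\bigr)+\tfrac1{p}\bigl(0,\tfrac12\bigr)+\bigl(1-\tfrac2{p}\bigr)(0,0).
\end{align*}
The first combination is convex if $p\leq2$, and this yields (i). The second one is convex if $p\geq2$, and this yields (ii).
\end{proof}

\begin{remark}
If $T$ is completely positive, then $\norm{T}_{S^1}=\norm{T^*}_{S^1}=\norm{T}$ by (c). So Theorem \ref{Auto} gives another proof of the equality $\norm{T}_{cb}=\norm{T}$ from \cite{CLR}. More generally it gives $\norm{T}_{cb}\leq\norm{T}_{dec}$ for any decomposable map.
\end{remark}

\section{$S^1$-bounded maps on free group factors}

We now describe a way to produce $S^1$-bounded maps which does not use positivity. For $u_1,\ldots,u_n\in\M$, let $\kappa(u)$ be the least constant such that
\begin{equation}\label{Kappa}
\Bignorm{\sum_j z_j\otimes u_j}_\infty\leq\kappa(u)\max\Bigl\{\Bignorm{\sum_j z_j^*z_j}_\infty^{\frac12},\Bignorm{\sum_j z_jz_j^*}_\infty^{\frac12}\Bigr\}
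\end{equation}
for all $m\geq1$ and all $z_1,\ldots,z_n\in M_m$.

\begin{proposition}\label{Source}
Assume that $\tau_{\M}$ and $\tau_{\N}$ are states, and let $1\leq p<\infty$. Let $u_1,\ldots,u_n\in\M$ and $v_1,\ldots,v_n\in\N$, and let $L\geq0$ be such that
$$
\Bignorm{\sum_j\xi_jv_j}_{2p}\leq L\norm{\xi}_2,\qquad\xi\in\Cdb^n.
$$
Then the map $T\colon L^p(\M)\to L^p(\N)$ defined by $T(x)=\sum_j\tau(u_j^*x)\,v_j$ satisfies $\norm{T}_{S^1}\leq\kappa(u)L$.
\end{proposition}

\begin{proof}
Let $x=[x_{rs}]$ be an $m\times m$ matrix with $\norm{x}_{L^p(\M;S^1)}\leq1$. Since $\tau_{\M}$ is a state, (b) shows that $x$ has norm at most one in $L^1(M_m\ot\M)$. Let $Z_j=[\tau(u_j^*x_{rs})]_{r,s}\in M_m$. For any $z_1,\ldots,z_n\in M_m$,
$$
\Bigl\vert\sum_j\tr_m(z_j^*Z_j)\Bigr\vert=\Bigl\vert\tau_m\Bigl(\Bigl(\sum_j z_j\otimes u_j\Bigr)^*x\Bigr)\Bigr\vert\leq\Bignorm{\sum_j z_j\otimes u_j}_\infty.
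$$
By (\ref{Kappa}) and duality, we may write $Z_j=Z_j'+Z_j''$ in such a way that $t'+t''\leq\kappa(u)$, where $t'$ is the trace norm of the block column $(Z_j')_j$ and $t''$ is the trace norm of the block row $(Z_j'')_j$.

Factor the column as a product of two Hilbert--Schmidt matrices. This gives $\alpha_j,\beta\in M_m$ such that $Z_j'=\alpha_j\beta$ and $\sum_j\norm{\alpha_j}_2^2=\norm{\beta}_2^2=t'$. Set
$$
a_{rk}=\sum_j\alpha_j(r,k)\,v_j\qquad\hbox{and}\qquad b_{ks}=\beta(k,s)\,1.
$$
Then $\sum_jZ_j'(r,s)v_j=\sum_k a_{rk}b_{ks}$. Moreover
$$
\Bignorm{\sum_{r,k}a_{rk}a_{rk}^*}_p\leq\sum_{r,k}\norm{a_{rk}}_{2p}^2\leq L^2t'\qquad\hbox{and}\qquad\Bignorm{\sum_{k,s}b_{ks}^*b_{ks}}_p=t'.
$$
Hence $\sum_jZ_j'\otimes v_j$ has norm at most $Lt'$ in $L^p(\N;S^1)$. Factoring the row instead, we see that $\sum_jZ_j''\otimes v_j$ has norm at most $Lt''$. The sum of these two matrices is $[T(x_{rs})]$, and the result follows.
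\end{proof}

Let $\Fdb_\infty$ be the free group on a countable set of generators, which we label $f_{ij}$, $g_i$, $h_j$, with $i,j\geq1$. Let $\lambda$ be its left regular representation and let $VN(\Fdb_\infty)$ be its von Neumann algebra, with the canonical tracial state. We recall two classical estimates.
\begin{itemize}
\item[(d)] If $u_j=\lambda(s_j)$ for distinct generators $s_j$, or for their inverses, then $\kappa(u)\leq2$ (Haagerup--Pisier \cite{HP}).
\item[(e)] If $\xi$ is a finitely supported function on the words of length $d$, then $\norm{\sum_w\xi(w)\lambda(w)}_\infty\leq(d+1)\norm{\xi}_2$ (Haagerup \cite{H1}).
\end{itemize}
With matrix coefficients, the analog of (e) involves a third norm besides the row and column norms when $d=2$, see \cite{HP,Bu}. The next example exploits that third norm.

\begin{theorem}\label{Free}
Let $\M=VN(\Fdb_\infty)$. For any $1\leq p<\infty$, the formula
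$$
T(x)=\sum_{i,j\geq1}\tau\bigl(\lambda(f_{ij})^*x\bigr)\,\lambda(g_ih_j)
$$
defines a map $T\colon L^p(\M)\to L^p(\M)$ such that $\norm{T}_{S^1}\leq6$ and
$$
\bignorm{I_{S^p_n}\otimes T}\geq\tfrac12\,n^{\frac12-\frac1p},\qquad n\geq1.
$$
In particular, $T$ is completely bounded if and only if $p\leq2$.
\end{theorem}

\begin{proof}
By (d), applied with scalar coefficients, the family $\bigl(\tau(\lambda(f_{ij})^*x)\bigr)_{i,j}$ is square summable for any $x\in L^1(\M)$. By (e), the series defining $T(x)$ therefore converges in $\M$. Proposition \ref{Source} applies to the partial sums, with $\kappa(u)\leq2$ and $L=3$. Passing to the limit, we obtain $\norm{T}_{S^1}\leq6$.

Consider $x=\sum_{i,j=1}^nE_{ij}\otimes\lambda(f_{ij})$. By (d) we have $\norm{x}_\infty\leq2\sqrt n$, hence $\norm{x}_p\leq2n^{\frac12+\frac1p}$. On the other hand
$$
(I\otimes T)(x)=[\lambda(g_i)\lambda(h_j)]_{1\leq i,j\leq n}=\xi\eta,
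$$
where $\xi$ is the column of the $\lambda(g_i)$ and $\eta$ is the row of the $\lambda(h_j)$. Since $\xi^*\xi=\eta\eta^*=n$, the modulus of $\xi\eta$ is $n$ times a projection of trace one. Thus $\norm{(I\otimes T)(x)}_p=n$, which gives the lower bound. The last assertion follows from this bound and from Theorem \ref{Auto}.
\end{proof}

By Theorem \ref{Auto}, the adjoint of the above map is not $S^1$-bounded when $p>2$. One could hope that decomposability is characterized by the $S^1$-boundedness of both $T$ and $T^*$. This is not so.

\begin{proposition}\label{Leinert}
Let $\M=VN(\Fdb_\infty)$ and let $1<p<\infty$. The projection $P$ of $L^p(\M)$ onto the closed span of the $\lambda(g_j)$ satisfies $\norm{P}_{S^1}\leq4$ and $\norm{P^*}_{S^1}\leq4$, and it is not decomposable.
\end{proposition}

\begin{proof}
The two estimates follow from Proposition \ref{Source}, (d) and (e), as in the previous proof.

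For a bounded map $S$ on $L^p(\M)$, set $\varphi_S(s)=\tau\bigl(S(\lambda(s))\lambda(s)^*\bigr)$ for $s\in\Fdb_\infty$. If $S$ is completely positive, then $\varphi_S$ is positive definite, because
$$
\sum_{s,t}\overline{c_s}\,c_t\,\varphi_S(s^{-1}t)=\tau\Bigl(\sum_{s,t}\overline{c_s}\,c_t\,\lambda(s)\,S\bigl(\lambda(s)^*\lambda(t)\bigr)\lambda(t)^*\Bigr)\geq0.
$$
So if $P$ were decomposable, $\varphi_P$ would define a bounded functional on the full $C^*$-algebra of $\Fdb_\infty$. Now $\varphi_P$ is the indicator function of $\{g_j:j\geq1\}$. The Riesz product
$$
R_n=\prod_{j=1}^n\Bigl(1+\frac{i}{2\sqrt n}\,(g_j+g_j^{-1})\Bigr)
$$
has norm at most $(1+\frac1n)^{n/2}\leq2$ in that algebra, whereas $\vert\varphi_P(R_n)\vert=\sqrt n/2$. This is a contradiction.
\end{proof}

\section{Decomposability and injectivity}

In this section we answer (Q2). We first treat an injective domain and an arbitrary range. We need a version of Epstein's concavity theorem \cite{Ep}.

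\begin{lemma}\label{Concave}
Let $1<p<\infty$ and let $S\colon S^p_n\to L^p(\N)$ be completely positive. Then $\rho\mapsto\norm{S(\rho^{1/p})}_p^p$ is concave on $M_n^+$.
\end{lemma}

\begin{proof}
Taking the square root of the positive matrix $[S(E_{ij})]$, we may write $S(x)=\sum_{k=1}^nK_k^*xK_k$, where each $K_k$ is a column of length $n$ with entries in $L^{2p}(\N)$. A pointwise limit of concave functions is concave, so we may assume that these entries belong to $\N\cap L^1(\N)$. For any $h\in L^p(\N)^+$,
$$
\norm{h}_p^p=\sup\bigl\{p\,\tau(h\psi^{1/p'})-(p-1)\tau(\psi)\,:\,\psi\in\N^+,\ \tau(\psi)<\infty\bigr\}.
$$
It therefore suffices to show that $\tau\bigl(K_k^*\rho^{1/p}K_k\psi^{1/p'}\bigr)$ is jointly concave in $(\rho,\psi)$. Let $R_\psi$ be the right multiplication by $\psi$ on $L^2(\N)$. In the Hilbert space $\Cdb^n\otimes L^2(\N)$, this quantity is equal to
$$
\bigl\langle(\rho\otimes1)^{1/p}(1\otimes R_\psi)^{1/p'}K_k,K_k\bigr\rangle.
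$$
The operator which appears here is a weighted geometric mean of $\rho\otimes1$ and $1\otimes R_\psi$, and operator means are jointly concave \cite{KA}.
\end{proof}

The next result is due to Pisier \cite{P1} and Arhancet--Kriegler \cite{AK} when $\N$ is hyperfinite too, see \cite[Remark 3.14]{LMZ}.

\begin{theorem}\label{Dec}
Let $1<p<\infty$, let $\M$ be injective and let $\N$ be any semifinite von Neumann algebra. Then every $S^1$-bounded map $T\colon L^p(\M)\to L^p(\N)$ is decomposable, with $\norm{T}_{dec}=\norm{T}_{S^1}$.
\end{theorem}

\begin{proof}
By (c), it suffices to show that $\norm{T}_{S^1}<1$ implies $\norm{T}_{dec}\leq1$.

We first assume that $L^p(\M)=S^p_n$. Let $\mathcal K$ be the convex set of all pairs $S=(S_1,S_2)$ such that $\Gamma_{S_1,S_2}$ is completely positive. Let $\Delta$ be the compact convex set of all pairs $\rho=(\rho_1,\rho_2)$ in $M_n^+$ such that $\tr_n(\rho_1+\rho_2)=1$. Define
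$$
\Phi(S,\rho)=\bignorm{S_1(\rho_1^{1/p})}_p^p+\bignorm{S_2(\rho_2^{1/p})}_p^p.
$$
This function is convex in $S$. It is continuous in $\rho$, and concave in $\rho$ by Lemma \ref{Concave}.

Let $a,b\in M_n^+$ be invertible. Since $aE_{ij}b=(aE_{i1})(E_{1j}b)$, the matrix $[aE_{ij}b]$ has norm at most $\norm{a}_{2p}\norm{b}_{2p}$ in $L^p(M_n;S^1)$. Hence there is a finite factorization $T(aE_{ij}b)=\sum_k\alpha_{ik}\beta_{kj}$ such that
$$
\Bignorm{\sum_{i,k}\alpha_{ik}\alpha_{ik}^*}_p\leq\norm{a}_{2p}^2\qquad\hbox{and}\qquad\Bignorm{\sum_{k,j}\beta_{kj}^*\beta_{kj}}_p\leq\norm{b}_{2p}^2.
$$
Define $S_1$ and $S_2$ by
$$
S_1(aE_{ij}a)=\sum_k\alpha_{ik}\alpha_{jk}^*\qquad\hbox{and}\qquad S_2(bE_{ij}b)=\sum_k\beta_{ki}^*\beta_{kj}.
$$
With $D={\rm diag}(a,b)$, we have $\Gamma_{S_1,S_2}(DZD)=\sum_kR_kZR_k^*$ for any $Z\in M_{2n}$, where
$$
R_k=\begin{pmatrix}\alpha_{1k}&\cdots&\alpha_{nk}&0&\cdots&0\\ 0&\cdots&0&\beta_{k1}^*&\cdots&\beta_{kn}^*\end{pmatrix}.
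$$
Thus $(S_1,S_2)\in\mathcal K$. Moreover $\norm{S_1(a^2)}_p\leq\norm{a}_{2p}^2$ and $\norm{S_2(b^2)}_p\leq\norm{b}_{2p}^2$. Given $\rho\in\Delta$, we apply this with $a=(\rho_1+\varepsilon)^{1/2p}$ and $b=(\rho_2+\varepsilon)^{1/2p}$, and we let $\varepsilon\to0$. Since $S_1$ and $S_2$ are positive, this yields $\inf_S\Phi(S,\rho)\leq1$.

By the minimax theorem \cite{Fan}, for any $\varepsilon>0$ there exists $S\in\mathcal K$ such that $\Phi(S,\rho)\leq(1+\varepsilon)^p$ for all $\rho\in\Delta$. Hence $\norm{S_k(h)}_p\leq(1+\varepsilon)\norm{h}_p$ for all $h\geq0$ and $k=1,2$. For an arbitrary $x$, applying $S_k$ to the positive matrix $\bigl(\begin{smallmatrix}\vert x^*\vert&x\\ x^*&\vert x\vert\end{smallmatrix}\bigr)$ gives
$$
\norm{S_k(x)}_p\leq\norm{S_k(\vert x^*\vert)}_p^{\frac12}\norm{S_k(\vert x\vert)}_p^{\frac12}\leq(1+\varepsilon)\norm{x}_p.
$$
This proves that $\norm{T}_{dec}\leq1$.

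We now consider the general case. Let $e\in\M$ be a projection of finite trace. Any finite subset of $e\M e$ lies in a von Neumann subalgebra with separable predual. This subalgebra is injective, being the range of a conditional expectation, so it is hyperfinite by Connes' theorem (see \cite{Co} and \cite[Chapter XVI]{Ta3}). Hence there is a net of finite dimensional subalgebras $\mathcal A_\gamma\subset e_\gamma\M e_\gamma$, with $\tau(e_\gamma)<\infty$, such that the maps
$$
Q_\gamma(x)=\mathbb E_{\mathcal A_\gamma}(e_\gamma xe_\gamma)
$$
converge pointwise to the identity of $L^p(\M)$. After rescaling its blocks, $L^p(\mathcal A_\gamma)$ is a block diagonal subspace of some $S^p_n$. So $Q_\gamma=J_\gamma P_\gamma$, for completely positive contractions $P_\gamma\colon L^p(\M)\to S^p_n$ and $J_\gamma\colon S^p_n\to L^p(\M)$.

By (c) and the first part of the proof, $\norm{TJ_\gamma}_{dec}\leq1$, hence $\norm{TQ_\gamma}_{dec}\leq1$. Since $L^p(\N)$ is reflexive and positive cones are weakly closed, we may take point-weak cluster points of the corresponding pairs $(S_1,S_2)$. This gives $\norm{T}_{dec}\leq1$.
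\end{proof}

The converse needs two preparatory lemmas. We write $\overline u$ for the element corresponding to $u$ in the conjugate algebra. Haagerup's Cauchy--Schwarz inequality \cite[Lemma 2.4]{H2} states that
$$
\Bignorm{\sum_j z_j\otimes u_j}\leq\Bignorm{\sum_j z_j\otimes\overline{z_j}}^{\frac12}\Bignorm{\sum_j u_j\otimes\overline{u_j}}^{\frac12},
$$
where all norms are minimal tensor norms. Since $\norm{\sum_jz_j\otimes\overline{z_j}}^2\leq\norm{\sum_jz_j^*z_j}\norm{\sum_jz_jz_j^*}$, we have
\begin{equation}\label{CS}
\kappa(u)\leq\Bignorm{\sum_j u_j\otimes\overline{u_j}}^{\frac12}.
\end{equation}

\begin{lemma}\label{Gap}
Let $\M$ be a non injective semifinite von Neumann algebra. There exist $\delta>0$ and a non zero projection $f\in\M$ of finite trace such that $f\M f$ is of type ${\rm II}_1$ and the following holds. For arbitrarily large $n$, there are unitaries $u_1,\ldots,u_n$ of $f\M f$ such that
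$$
\Bignorm{\sum_{j=1}^n u_j\otimes\overline{u_j}}\leq n^{1-\delta}.
$$
\end{lemma}

\begin{proof}
Let $\M\subset B(H)$, and let $(e_\gamma)$ be a net of projections of finite trace increasing to $1$. Suppose that each $e_\gamma\M e_\gamma$ is injective, and let $\Pi_\gamma$ be a contractive projection from $B(e_\gamma H)$ onto it. Then a point-$w^*$ cluster point of the maps $x\mapsto\Pi_\gamma(e_\gamma xe_\gamma)$ is a contractive projection from $B(H)$ onto $\M$, which is impossible. So $e\M e$ is non injective for some projection $e$ of finite trace.

According to \cite[Lemma 2.2]{H2}, a von Neumann algebra is finite and injective if and only if $\norm{\sum_{j=1}^k fw_j\otimes\overline{fw_j}}=k$ for every non zero central projection $f$ and all unitaries $w_1,\ldots,w_k$. Hence there are a non zero central projection $f$ of $e\M e$ and unitaries $w_1,\ldots,w_k$ of $f\M f$ such that $\norm{\sum_jw_j\otimes\overline{w_j}}<k$. By the same criterion, $f\M f$ has no injective summand, so it is of type ${\rm II}_1$.

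Necessarily $k\geq2$, so the above norm is at most $k^{1-\delta}$ for some $\delta>0$. For $s\geq1$, let $(u_j)$ be the family of the $n=k^s$ products $w_{j_1}\cdots w_{j_s}$. Then $\sum_ju_j\otimes\overline{u_j}=\bigl(\sum_jw_j\otimes\overline{w_j}\bigr)^s$, and the result follows.
\end{proof}

\begin{lemma}\label{Kh}
Assume that $\tau_{\M}$ is a state, and let $w_1,\ldots,w_n\in\M$ satisfy $\norm{w_j}_2=1$ and $\norm{w_j}_\infty\leq C$. Then
$$
2^{-n}\sum_{\omega\in\{-1,1\}^n}\Bignorm{\sum_j\omega_jw_j}_1\geq\frac{\sqrt n}{\sqrt3\,C^2}.
$$
\end{lemma}

\begin{proof}
Regard $Z=\sum_j\omega_jw_j$ as an element of $L^\infty(\{-1,1\}^n)\ot\M$. Expanding, we find $\norm{Z}_2^2=n$ and $\norm{Z}_4^4\leq3n^2C^4$. By H\"older's inequality, $\norm{Z}_1\geq\norm{Z}_2^3\norm{Z}_4^{-2}$.
\end{proof}

\begin{theorem}\label{Char}
Let $1<p<\infty$ and let $\M,\N$ be semifinite von Neumann algebras, with $\N$ infinite dimensional. The following statements are equivalent.
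\begin{itemize}
\item[(i)] $\M$ is injective.
\item[(ii)] Every $S^1$-bounded map $L^p(\M)\to L^p(\N)$ is decomposable.
\item[(iii)] Every $S^1$-bounded map $L^p(\M)\to L^p(\N)$ is a linear combination of bounded positive maps.
\item[(iv)] Every $S^1$-bounded map $L^p(\M)\to L^p(\N)$ has an $S^1$-bounded adjoint.
\end{itemize}
\end{theorem}

\begin{proof}
The implication ``(i)$\,\Rightarrow\,$(ii)'' is Theorem \ref{Dec}, and (ii) implies both (iii) and (iv). We assume that $\M$ is not injective and show that (iii) and (iv) fail.

Let $\mathcal Y$ be the set of all finite families $y=(y_\omega)_\omega$ in $L^{p'}(\N)^+$ such that $\norm{\sum_\omega y_\omega}_{p'}\leq1$. For $y\in\mathcal Y$, set
$$
q_y(T)=\bignorm{{\rm diag}\bigl(T^*(y_\omega)\bigr)}_{L^{p'}(\M;S^1)}.
$$
This is a continuous seminorm on the Banach space of $S^1$-bounded maps. By (a), we have $q_y(T)\leq\norm{T}$ if $T$ is positive, and $q_y(T)\leq\norm{T^*}_{S^1}$ in general. So either (iii) or (iv) would imply that $\sup_yq_y(T)<\infty$ for every $S^1$-bounded map $T$. By the uniform boundedness principle, there would exist $K\geq0$ such that
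\begin{equation}\label{UB}
q_y(T)\leq K\norm{T}_{S^1}
\end{equation}
for all $y$ and $T$. We now disprove this estimate.

Let $f$, $\delta$ and $u_1,\ldots,u_n$ be given by Lemma \ref{Gap}. Multiplying $\tau_{\M}$ by a constant, we may assume that $\tau_{\M}(f)=1$. Equip $\Omega=\{-1,1\}^n$ with the uniform probability and let $r_j(\omega)=\omega_j$. Since $\N$ is infinite dimensional, it contains non zero pairwise orthogonal projections $(e_\omega)_{\omega\in\Omega}$ of finite trace. Put $t_\omega=2^{-n}\tau_{\N}(e_\omega)^{-1}$, and define a completely positive isometry
$$
J\colon L^p(\Omega)\longrightarrow L^p(\N),\qquad J(g)=\sum_\omega g(\omega)\,t_\omega^{1/p}e_\omega.
$$
Then let
$$
T(x)=\sum_{j=1}^n\tau(u_j^*x)\,J(r_j),\qquad x\in L^p(\M).
$$
By Proposition \ref{Source}, (\ref{CS}), (c) and the classical Khintchine inequality in $L^{2p}(\Omega)$, we have
$$
\norm{T}_{S^1}\leq C_p\,n^{\frac{1-\delta}2},
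$$
where $C_p$ depends only on $p$.

The elements $y_\omega=t_\omega^{1/p'}e_\omega$ form a family $y\in\mathcal Y$, and $T^*(y_\omega)=2^{-n}\sum_j\omega_ju_j^*$. We apply Lemma \ref{Pair} in $L^{p'}(\M)$, with $c_1=c_2=f$ and with $w$ the diagonal matrix formed by the polar parts of the $T^*(y_\omega)$. Together with Lemma \ref{Kh}, this gives
$$
q_y(T)\geq\sum_\omega\norm{T^*(y_\omega)}_1\geq\sqrt{n/3}.
$$
For $n$ large, this contradicts (\ref{UB}).
\end{proof}

\section{Complete boundedness and injectivity}

We return to (Q1), and we extend the failure of complete boundedness from free group factors to all non injective algebras. The words $\lambda(g_ih_j)$ of Theorem \ref{Free} will be replaced by random matrices. The next lemma is a standard net argument.

\begin{lemma}\label{Net}
For any $n\geq1$, there exist $v_1,\ldots,v_n\in M_n$, all of whose entries are equal to $\pm n^{-1/2}$, such that $\norm{\sum_j\xi_jv_j}_\infty\leq32\norm{\xi}_2$ for all $\xi\in\Cdb^n$.
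\end{lemma}

\begin{proof}
Let $(\varepsilon_{jrs})$ be independent random signs and let $B(\xi,\alpha,\beta)=\sum_{j,r,s}\varepsilon_{jrs}\xi_j\alpha_r\beta_s$. For fixed unit vectors $\xi,\alpha,\beta$, Hoeffding's inequality, applied to the real and imaginary parts, shows that $\vert B(\xi,\alpha,\beta)\vert>8\sqrt n$ with probability at most $4e^{-16n}$. The unit sphere of $\Cdb^n$ has a $\frac14$-net with at most $9^{2n}$ elements, and $4\cdot9^{6n}e^{-16n}<1$. So for some choice of signs, $\vert B\vert\leq8\sqrt n$ on all triples from the net. The norm of the trilinear form $B$ then satisfies $\norm{B}\leq8\sqrt n+\frac34\norm{B}$. It remains to set $v_j(r,s)=n^{-1/2}\varepsilon_{jrs}$.
\end{proof}

For properly infinite algebras, the exponent $\delta$ of Lemma \ref{Gap} can be made universal. We use the zig-zag product of Reingold, Vadhan and Wigderson \cite{RVW}, with a quantum expander as the small factor.

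\begin{lemma}\label{Zig}
There is an absolute constant $C$ with the following property. Let $\M$ be properly infinite, semifinite and non injective, and let $m\geq1$. Then there exist a non zero projection $f'\in\M$ of finite trace, with $f'\M f'$ of type ${\rm II}_1$, and $N=m^2$ unitaries $y_1,\ldots,y_N$ of $f'\M f'$ such that
$$
\Bignorm{\sum_{j=1}^N y_j\otimes\overline{y_j}}\leq CN^{\frac34}.
$$
\end{lemma}

\begin{proof}
Let $\Pi$ be the rank one projection of $\Cdb^n\otimes\overline{\Cdb^n}$ onto $\sum_je_j\otimes\overline{e_j}$, where $(e_j)$ is the standard basis. There is an absolute constant $C_0$ such that, for all large $n$, one can find unitaries $V_1,\ldots,V_m\in M_n$ for which $W=\frac1m\sum_lV_l\otimes\overline{V_l}$ satisfies $\norm{W-\Pi}\leq C_0m^{-1/2}$, see \cite{Has,P3}.

Apply Lemma \ref{Gap} with such an $n$, large enough so that $n^{-\delta}\leq m^{-1/2}$. Since $\M$ is properly infinite, it has a corner $f'\M f'$ of finite trace isomorphic to $M_n\ot(f\M f)$. In this corner, consider the unitary $D=\sum_jE_{jj}\otimes u_j$ and the $m^2$ unitaries $y_{kl}=V_kDV_l$. Then
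$$
\frac1{m^2}\sum_{k,l}y_{kl}\otimes\overline{y_{kl}}=W(D\otimes\overline D)W\qquad\hbox{and}\qquad\Pi(D\otimes\overline D)\Pi=\Pi\otimes\frac1n\sum_ju_j\otimes\overline{u_j}.
$$
Hence $\norm{W(D\otimes\overline D)W}\leq n^{-\delta}+2\norm{W-\Pi}\leq(1+2C_0)m^{-1/2}$.
\end{proof}

\begin{theorem}\label{Large}
Let $\M$ be a non injective semifinite von Neumann algebra. There exists a finite $p_0\geq2$ such that, for any $p_0<p<\infty$, some $S^1$-bounded map $L^p(\M)\to L^p(\M)$ is not completely bounded. Moreover:
\begin{itemize}
\item[(i)] If $\M$ is properly infinite, one can take $p_0=16$.
\item[(ii)] If a corner of $\M$ of finite trace contains $VN(\Fdb_2)$, one can take $p_0=2$.
\end{itemize}
\end{theorem}

\begin{proof}
Assertion (ii) follows from Theorem \ref{Free}, by composing with the compression and with the conditional expectation onto $VN(\Fdb_\infty)\subset VN(\Fdb_2)$.

We turn to the other assertions. By (\ref{CS}) and Lemma \ref{Gap}, there are $C,\delta>0$ with the following property: for arbitrarily large $n$, there are a ${\rm II}_1$ corner $\M_0$ of finite trace and unitaries $u_1,\ldots,u_n\in\M_0$ such that
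$$
\kappa(u)\leq Cn^{\frac{1-\delta}2}.
$$
If $\M$ is properly infinite, we can take $\delta=\frac14$, by Lemma \ref{Zig}. We will show that $p_0=4/\delta$ is suitable.

Fix such an $n$. The norms of a map on $L^p(\M_0)$ are unchanged when the trace is multiplied by a constant, so we may assume that $\tau$ is a state on $\M_0$. Since $\M_0$ is of type ${\rm II}_1$, it contains a unital copy of $M_n$, with matrix units $(e_{rs})$. Let $v_1,\ldots,v_n$ be given by Lemma \ref{Net} and regard them in this copy. They satisfy $\tau(v_j^*v_j)=1$.

We apply Lemma \ref{Kh} to the elements $v_j\otimes u_j$ of $M_n\ot\M_0$, equipped with the state $\frac1n\tau_n$. Changing the signs of some of the $v_j$, which does not affect Lemma \ref{Net}, we may assume that
$$
Z=\frac1n\sum_jv_j\otimes u_j\qquad\hbox{satisfies}\qquad\tau_n(\vert Z\vert)\geq c\sqrt n,
$$
where $c>0$ is an absolute constant. Define $T$ on $L^p(\M_0)$ by $T(x)=\sum_j\tau(u_j^*x)v_j$. By Proposition \ref{Source},
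$$
\norm{T}_{S^1}\leq32\,Cn^{\frac{1-\delta}2}.
$$

We have $T^\dagger(y)=\sum_j\tau(v_j^*y)u_j$, and $\tau(v_j^*e_{rs})=\frac1nv_j(r,s)$. So $I\otimes T^\dagger$ maps $Y=\sum_{r,s}E_{rs}\otimes e_{rs}$ to $Z$. The element $Y$ is $n$ times a projection of trace $\frac1n$, hence $\norm{Y}_{p'}=n^{1/p}$. Since $\tau_n(1)=n$, H\"older's inequality gives $\norm{Z}_{p'}\geq n^{-1/p}\,\tau_n(\vert Z\vert)$. Consequently
$$
\bignorm{I_{S^p_n}\otimes T}=\bignorm{I_{S^{p'}_n}\otimes T^\dagger}\geq c\,n^{\frac12-\frac2p}.
$$
Extend $T$ to $L^p(\M)$ by compression. Then
$$
\frac{\norm{I_{S^p_n}\otimes T}}{\norm{T}_{S^1}}\geq\frac{c}{32\,C}\,n^{\frac\delta2-\frac2p},
$$
and this is unbounded if $p>4/\delta$. The seminorms $T\mapsto\norm{I_{S^p_n}\otimes T}$ are continuous on the Banach space of $S^1$-bounded maps on $L^p(\M)$. By the uniform boundedness principle, they are unbounded at some $S^1$-bounded map, which is therefore not completely bounded.
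\end{proof}

\begin{corollary}
Let $\M$ be a semifinite von Neumann algebra. The following statements are equivalent.
\begin{itemize}
\item[(i)] $\M$ is injective.
\item[(ii)] For every $1\leq p<\infty$, all $S^1$-bounded maps on $L^p(\M)$ are completely bounded.
\item[(iii)] For some $16<p<\infty$, all $S^1$-bounded maps on $L^p(B(\ell^2)\ot\M)$ are completely bounded.
\end{itemize}
\end{corollary}

\begin{proof}
The algebra $B(\ell^2)\ot\M$ is properly infinite, and it is injective if and only if $\M$ is. So (i) implies (ii) and (iii), by Theorems \ref{Dec} and \ref{Auto}. The converse implications follow from Theorem \ref{Large}.
\end{proof}

\begin{remark}
By Theorem \ref{Auto}, the value $p_0=2$ in Theorem \ref{Large} (ii) cannot be lowered. We do not know whether one can take $p_0=2$ for every non injective algebra. By the same assertion (ii), a ${\rm II}_1$ factor for which this fails could not contain $VN(\Fdb_2)$.
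\end{remark}

\end{document}
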